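\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{frontmatter}
\title{Excluding a family of confining potentials\\
by a bound on meson/baryon hyperfine splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio between the color hyperfine splittings of a $\bar uq$ meson and a
$udq$ baryon has been used to test confining potentials numerically, one
potential at a time. We prove that in the constituent quark model this ratio is
below $2.10$ for every positive superposition of powers $r^\nu$ with
$1\le\nu\le2$ and for every $m_q\ge m_u$. For $m_u\le m_q\le1.5\,m_u$ it is below
$2.05$. The measured values for $q=s,c,b$ are $2.08$, $2.18$ and $2.34$, so
within the model each of them excludes the whole family. For a linear potential
and equal masses we also sharpen the known upper bound on the baryon contact
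probability, from $4.9\%$ above the numerical value to $0.4\%$ above it.
\end{abstract}

\begin{keyword}
Quark potential models \sep Color hyperfine interaction \sep Few-body inequalities
\end{keyword}
\end{frontmatter}

\section{Introduction}

The CMS measurement of the $B^*$ masses \cite{CMS} and the LHCb measurement of
the $\Sigma_b^{(*)}$ masses \cite{LHCb} allow a precise comparison of the color
hyperfine (HF) splittings of bottom mesons and baryons. Write
$\Delta_K=M_{K^*}-M_K$, and likewise for the other hadrons. The data now read
\begin{equation}
\Delta_K/\Delta_\Sigma\approx2.08,\qquad
\Delta_D/\Delta_{\Sigma_c}\approx2.18,\qquad
\Delta_B/\Delta_{\Sigma_b}\approx2.34 .
\end{equation}
The study of this ratio, which we call $\R$, goes back to Lipkin
\cite{Lipkin}. In the constituent quark model
\begin{equation}
\R=\frac43\,\frac{\delta_M}{\delta_B},
\label{ratio}
\end{equation}
where $\delta_M$ and $\delta_B$ are the contact probabilities of a light quark
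and the quark $q$ in the meson and in the baryon. Keren-Zur \cite{KerenZur}
evaluated (\ref{ratio}) variationally for five potentials. The harmonic and
linear potentials gave too small a ratio, the logarithmic and Coulomb potentials
gave too large a ratio, and the Cornell potential \cite{Cornell} fitted the
data. The method was later applied to $b$ baryon masses \cite{KKLR}.

Such a test leaves open whether an untried potential could fit the data without
a Coulomb-like term. The variational principle also gives no bound on a contact
probability. Exact inequalities for $\delta_B$, including one due to Martin, are
collected in \cite[Ch.~10]{Richard}. They are upper bounds for three equal
masses, so they cannot show that a potential gives too small a ratio. For that
one needs a lower bound on $\delta_B$ for unequal masses, and we know of none in
the quark model literature.

We derive such a bound for all potentials of the form
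\begin{equation}
V(r)=\int_{[0,1]} r^{1+n}\,w(dn),
\label{family}
\end{equation}
where $w$ is any nonzero finite positive measure. An additive constant is
immaterial. This family contains the linear and harmonic potentials, every power
between them, and all their positive combinations. With $m$ the light quark mass
and $m_3$ the mass of $q$, we prove that
\begin{equation}
\R<2.05\quad\text{for } m\le m_3\le 1.5\,m,\qquad\quad
\R<2.10\quad\text{for all } m_3\ge m .
\label{main}
\end{equation}
The proof is analytic, and the constants in it are values of the displayed
formulas.

\section{The constituent quark model}

We use the model of \cite{KerenZur}, with $\hbar=1$:
\begin{equation}
H_M=\frac{p^2}{2\mu}+V(r),\qquad
H_B=\sum_{i=1}^3\frac{p_i^2}{2m_i}+U,\qquad U=\frac12\sum_{i<j}V(r_{ij}).
\end{equation}
Here $m_1=m_2=m$, and
\begin{equation}
x=\frac{m_3}{m+m_3}\in[\tfrac12,1],\qquad \mu=xm .
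\end{equation}
The center of mass motion is removed. The ground state energies are $E_M$ and
$E_B$. The baryon ground state $\Psi$ is positive, normalized and symmetric
under $1\leftrightarrow2$. We write $\vec r=\vec r_1-\vec r_3$ and denote its
probability density by $\rho$, so that $\delta_B=\rho(0)$.

\subsection{The HF splitting ratio}

The HF interaction is a contact term treated in first order. The spin factors in
the meson and baryon splittings are $4$ and $6$, and the color factor of the
meson is twice that of the baryon. This gives (\ref{ratio}). The measured values
are listed in table \ref{tab_data}.

\begin{table}[!htbp]
\centering
\begin{tabular}{ccccc}\hline
Meson & Baryon & $m_3/m$ & Measured $\R$ & Bound (\ref{main})\\ \hline\hline
$K$ & $\Sigma$   & $1.5$  & $2.08\pm0.01$ & $2.05$\\
$D$ & $\Sigma_c$ & $4.75$ & $2.18\pm0.01$ & $2.10$\\
$B$ & $\Sigma_b$ & $14$   & $2.34\pm0.02$ & $2.10$\\ \hline
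\end{tabular}
\caption{\small HF splitting ratios, with the quark masses of \cite{KerenZur}.
The first two ratios are from \cite{KL}. The third uses the charge averages
$\Delta_B=45.37\pm0.04$ MeV \cite{CMS} and $\Delta_{\Sigma_b}=19.41\pm0.14$ MeV
\cite{LHCb}.}
\label{tab_data}
\end{table}

\subsection{The ground state as a mixture of Gaussians}

By a \emph{component} we mean a normalized density proportional to
$\exp(-\sum_{i<j}k_{ij}r_{ij}^2)$ with all $k_{ij}\ge0$. We first show that, for
the potentials (\ref{family}), $\Psi^2$ is exactly an average of components over
a probability measure. Lieb \cite{Lieb} used positivity properties of $e^{-tV}$
to prove baryon mass inequalities, and Gaussian mixtures are a familiar tool in
statistical mechanics (see, e.g., \cite{Sellke}). Our argument draws on both
ideas.

Consider positive superpositions of normalizable Gaussians with $k_{ij}\ge0$.
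Since $V$ is a Bernstein function of $r^2$, Bernstein's theorem writes
$e^{-tV/2}$ as a positive superposition of functions $e^{-kr^2}$ with $k\ge0$.
Multiplication by $e^{-tU}$ therefore preserves the class. So does the free heat
kernel, as we see by integrating over one particle at a time with
\begin{equation}
\int d^3r'\,e^{-\sum_jk_j|\vec r\,'-\vec y_j|^2}\propto
\exp\Big(-\sum_{j<l}\frac{k_jk_l}{\sum_ik_i}\,|\vec y_j-\vec y_l|^2\Big).
\end{equation}
Apply $e^{-t(H_B-E_B)}$ to one such Gaussian and let $t\to\infty$. By the
Trotter formula, $\Psi$ is an $L^2$ limit of functions in the class. Hence
$\Psi^2$ is an $L^1$ limit of averages of components. The corresponding measures
on covariance matrices are tight, because otherwise probability would escape to
infinity. Any weak limit point of these measures represents $\Psi^2$. It gives
no weight to singular covariances, since $\Psi^2$ is a density. This proves the
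claim, and the same argument applies to the meson.

In a component, let $a$, $b$ and $c$ be the standard deviations of one Cartesian
coordinate of $\vec r_{13}$, $\vec r_{23}$ and $\vec r_{12}$. They are the sides
of a triangle. If $\alpha_i$ is its angle at vertex $i$, then $\cos\alpha_i$ is
the correlation coefficient of $\vec r_j-\vec r_i$ and $\vec r_l-\vec r_i$.
Inverting a $2\times2$ matrix shows that it is a positive multiple of $k_{jl}$.
Thus \emph{the triangle has no obtuse angle}.

We denote the average over components by $\av$, take it symmetric under
$a\leftrightarrow b$, and put $\bar a=\av a$, $\bar c=\av c$. The density $\rho$
is continuous because $\Psi\in H^2$, and so
\begin{equation}
\rho\le\delta_B=\frac{\av a^{-3}}{(2\pi)^{3/2}},\qquad
\langle r^k\rangle=\gamma_k\,\av a^k,\qquad
\gamma_k=\frac{2^{k/2}\,\Gamma(\frac{3+k}2)}{\Gamma(\frac32)} .
\label{moments}
\end{equation}
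For $n\ge0$ the logarithmic derivative of $\gamma_{n+1}/\gamma_n$ is positive
and decreasing, and it starts at $\ln2-\frac12$. Consequently
\begin{equation}
\gamma_n\ge1,\qquad
\gamma_1\le\gamma_{n+1}/\gamma_n\le1.2131^{\,n}\gamma_1,\qquad
\gamma_1=\sqrt{8/\pi} .
\label{gammas}
\end{equation}
(The first inequality holds because $\ln\gamma_n$ is convex, vanishes at $n=0$
and has positive slope there.)

We also need the mean cosine of the angle between two isotropic Gaussian vectors
in three dimensions with correlation coefficient $t$. It is \cite{BOV}
\begin{equation}
F(t)=\frac{8t}{3\pi}\,{}_2F_1(\tfrac12,\tfrac12;\tfrac52;t^2)
=\frac2\pi\Big[\frac{\sqrt{1-t^2}}{t}+\Big(2-\frac1{t^2}\Big)\arcsin t\Big].
\label{F}
\end{equation}
The series has positive coefficients, so $F$ is convex on $[0,1]$. Its tangents
at $t=0$, $1/\sqrt2$ and $1$ give
\begin{equation}
F(t)\ge0.848\,t,\qquad F(t)\ge1.0277\,t-0.0902,\qquad F(t)\ge2t-1 .
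\label{tangents}
\end{equation}

\subsection{A lower bound on the baryon contact probability}

Put $\hat\delta=2\pi\delta/\mu$. For the meson, Schwinger's rule states that
$\hat\delta_M=\langle V'\rangle$ \cite{QuiggRosner}. Its many-body version
\cite{HSF} expresses $\hat\delta_B$ as a mean force minus a positive centrifugal
term. Cohen and Lipkin neglected that term, and the known upper bounds come from
dropping it (see \cite[Ch.~10]{Richard}). For a lower bound it has to be
controlled. We do this by cutting the rule off at a radius $s$, which replaces
the centrifugal term by a small kinetic energy.

Let $D_y=y\nabla_1-(1-y)\nabla_3$. For every $y$ this derivative shifts $\vec r$
at unit rate. Integrating $\Psi D_y\Psi$ over the remaining coordinate at fixed
$\vec r$ therefore gives $\frac12\nabla\rho$. Let $\chi$ be a smooth radial
function of $\vec r$ with bounded third derivatives and $|\nabla\chi|\le1$,
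whose Hessian $\chi_{kl}$ lies between $0$ and $1/s$. Take the scalar product of
$(H_B-E_B)\Psi=0$ with $\nabla\chi\cdot D_{1/2}\Psi+\frac12(\nabla^2\chi)\Psi$.
Integrating by parts and using $\nabla_1/m-\nabla_3/m_3=D_x/\mu$, we find
\begin{equation}
\mu\,\langle\nabla\chi\cdot D_{1/2}U\rangle=
\int\chi_{kl}\,(D_x\Psi)_k(D_{1/2}\Psi)_l
+\frac14\int\nabla\nabla^2\chi\cdot\nabla\rho .
\label{hypervirial}
\end{equation}

From now on we fix
\begin{equation}
y=\tfrac12(x+\tfrac12)\in[\tfrac12,\tfrac34].
\end{equation}
Then $D_y$ is the mean of $D_x$ and $D_{1/2}$. As the Hessian is positive
semidefinite, the first integral in (\ref{hypervirial}) can only increase when
both derivatives are replaced by $D_y$. Write
$D_y\Psi=\Psi\,\nabla\rho/(2\rho)+\xi$. At each fixed $\vec r$ the remainder
$\xi$ is orthogonal to $\Psi$, so
\begin{equation}
\|D_y\Psi\|^2=I+\tau,\qquad I=\int|\nabla\sqrt\rho\,|^2,\qquad \tau=\|\xi\|^2 .
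\label{tau}
\end{equation}
For the same reason, the right side of (\ref{hypervirial}) is at most
$J[\rho]+\tau/s$, where
\begin{equation}
J[\rho]=\int\frac{\chi_{kl}\,\partial_k\rho\,\partial_l\rho}{4\rho}
+\frac14\int\nabla\nabla^2\chi\cdot\nabla\rho .
\end{equation}
The functional $J$ is convex. For a Gaussian of width $a$, integration by parts
gives $J=\langle r\chi'\rangle/(4a^4)\le\gamma_1/(4a^3)$. By (\ref{moments}),
$J[\rho]\le\frac14\gamma_1\av a^{-3}=2\pi\delta_B$. We now let $\chi$ run
through mollifications of the function with $\chi'=\min(r/s,1)$, and obtain
\begin{equation}
\hat\delta_B\ge\langle\min(r/s,1)\,\Phi\rangle-\frac{\tau}{\mu s}.
\end{equation}
Here the force $\Phi=\hat r\cdot D_{1/2}U$ is
\begin{equation}
\Phi=\tfrac12V'(r)+\tfrac14V'(r_{12})\cos\theta_1+\tfrac14V'(r_{23})\cos\theta_3 ,
\label{force}
\end{equation}
and $\theta_i$ are the angles of the triangle formed by the three quarks.

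This force satisfies $\Phi\le V'(r)$. To see it, use
$r=r_{12}\cos\theta_1+r_{23}\cos\theta_3$. If neither angle is obtuse, then
$r_{12}^n\cos\theta_1\le(r_{12}\cos\theta_1)^n\le r^n$, and likewise for
$r_{23}$. If, say, $\theta_3$ is obtuse, then $r_{12}$ is the longest side and
$r_{12}^n\cos\theta_1+r_{23}^n\cos\theta_3\le r_{12}^{n-1}r\le r^n$. Since
$\rho\le\delta_B$ and $\int_{r<s}(1-r/s)\,d^3r=\pi s^3/3$, we conclude that for
every $s>0$
\begin{equation}
\hat\delta_B\ \ge\ \langle\Phi\rangle-\frac{\tau}{\mu s}
-\frac\pi3\,s^3\,V'(s)\,\delta_B .
\label{lower}
\end{equation}

\section{Confining potentials}

We prove (\ref{main}) by assuming that $\R\ge\R_0$, with $\R_0=2.05$ or $2.10$,
and showing that (\ref{lower}) contradicts this. There are three steps:
\begin{itemize}
\item The meson -- an upper bound on $\delta_M$ turns the assumption into an
upper bound on $\av a^{-3}$.
\item The baryon energy -- upper and lower bounds on $E_B$ limit $\bar c$ and
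$\tau$.
\item The mean force -- the absence of obtuse triangles gives a lower bound on
$\langle\Phi\rangle$.
\end{itemize}
The two mass ranges, $y\le0.55$ and $y\le0.75$, are treated together. The
constants for each are collected in table \ref{tab_const}.

\subsection{Contact probability in the meson}

Let $v(\sigma)$ and $g(\sigma)=\sigma v'(\sigma)$ be the averages of $V$ and
$rV'$ in a Gaussian of width $\sigma$, and put $\cE=v+g/2$. We choose the unit
of length so that the best Gaussian trial state of the meson has $\sigma=1$,
which means
\begin{equation}
g(1)=3/(4\mu).
\label{unit}
\end{equation}
We choose the unit of energy so that $V'$ has average $1$ in this Gaussian.
Then, for a probability measure $p$ on $[0,1]$,
\begin{equation}
V'(r)=\int\frac{r^n}{\gamma_n}\,p(dn),\qquad
g(\sigma)=\int\frac{\gamma_{n+1}}{\gamma_n}\,\sigma^{1+n}\,p(dn).
\label{normal}
\end{equation}
The functions $v$, $g$ and $\cE$ are increasing and convex.

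The virial theorem gives $E_M=\av\,\cE(\sigma)\ge\cE(\av\sigma)$, and the trial
state gives $E_M\le\cE(1)$. Hence $\av\sigma\le1$, and
\begin{equation}
\hat\delta_M=\int\av\sigma^n\,p(dn)\le1 .
\end{equation}
For the baryon, (\ref{moments}), (\ref{gammas}) and (\ref{unit}) give
$\hat\delta_B=\frac13\gamma_1g(1)\,\av a^{-3}\ge\frac8{3\pi}\av a^{-3}$. The
assumption $\R\ge\R_0$ therefore implies
\begin{equation}
\hat\delta_B\le\frac4{3\R_0},\qquad \av a^{-3}\le\ell^{-3},\qquad \bar a\ge\ell ,
\label{assume}
\end{equation}
where $\ell$ is $(2\R_0/\pi)^{1/3}$ rounded down.

\subsection{Energy of the baryon}

We split the kinetic energy into pair terms, as in the Hall--Post bound
\cite{HallPost} and its extension to unequal masses \cite{BMRW}. Use the
coordinates $\vec r_{12}=\vec r_1-\vec r_2$ and
$\vec R=\frac12(\vec r_1+\vec r_2)-\vec r_3$. Then
$D_y=y\nabla_{12}+(1-y/2)\nabla_R$, and the cross term in $\|D_y\Psi\|^2$
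vanishes by symmetry. The kinetic energy $E_{\rm kin}$ thus satisfies
\begin{equation}
\mu E_{\rm kin}=x\|\nabla_{12}\Psi\|^2+\frac{2-x}4\|\nabla_R\Psi\|^2
=A\|D_y\Psi\|^2+B\|\nabla_{12}\Psi\|^2 ,
\label{kinetic}
\end{equation}
where
\begin{equation}
A=\frac{2-x}{(2-y)^2},\qquad B=x-Ay^2>0,\qquad x=2y-\tfrac12 .
\end{equation}
Since $dA/dy=(1-2y)/(2-y)^3$, the coefficient $A$ decreases from $2/3$ to
$0.64$.

\subsubsection{A Gaussian trial state and the size of the baryon}

Take the Gaussian state with $a=b=a_0$ and $c=c_0=qa_0$, where $q=\sqrt{2y}$. In
it $\vec R$ has variance $(1-y/2)a_0^2$ per coordinate, and
$\|D_y\Psi\|^2=3/(4a_0^2)$. The two terms of (\ref{kinetic}) contribute
\begin{equation}
T_a=\frac{Ag(1)}{a_0^2},\qquad T_c=\frac{Bg(1)}{c_0^2},\qquad
T\equiv T_a+T_c=\frac{Ng(1)}{a_0^2},
\end{equation}
with $N=2-\frac1{4y}-\frac3{4(2-y)}$. The potential energy is
$U_0=v(a_0)+\frac12v(c_0)$. We fix $a_0$ by minimizing $T+U_0$:
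\begin{equation}
2T=g(a_0)+\tfrac12g(c_0).
\label{scale}
\end{equation}

The function $N(y)$ is concave and at least $1$ on our interval, with its
maximum at $y=\sqrt3-1$. In the two mass ranges $N<1.0283$ and $N<1.067$. If
$a_0\ge1$, the right side of (\ref{scale}) is at least $g(1)a_0(1+q/2)$, so
$a_0^3\le4N/(2+q)$. This inequality also holds if $a_0<1$. Therefore
\begin{equation}
2a_0+c_0\le\big[4N(2+q)^2\big]^{1/3}\le L ,
\label{L}
\end{equation}
with $L$ as in table \ref{tab_const}.

The virial theorem, convexity and the variational principle give
\begin{equation}
\cE(\bar a)+\tfrac12\cE(\bar c)\le E_B\le\cE(a_0)+\tfrac12\cE(c_0).
\end{equation}
Taking tangents, we get $\cE'(c_0)(\bar c-c_0)\le2\cE'(a_0)(a_0-\bar a)$. As
$\cE'(c_0)\ge\cE'(a_0)$, either $\bar c\le c_0$ or
$\bar c\le c_0+2(a_0-\bar a)$. By (\ref{assume}) and (\ref{L}),
\begin{equation}
\bar c\le\max\Big(\frac{qL}{2+q},\,L-2\ell\Big)\le c_* .
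\label{cstar}
\end{equation}

\subsubsection{A lower bound on the energy}

The lowest eigenvalue of $-\nabla^2+\kappa r$ is $\lambda\kappa^{2/3}$, where
$-\lambda=-2.338107\ldots$ is the first zero of the Airy function. Using
$\sqrt\rho$ as a trial function and optimizing over $\kappa$ gives
$I\ge4\lambda^3/(27\langle r\rangle^2)$, that is,
\begin{equation}
I\ge\frac{3\zeta}{4\bar a^2},\qquad \zeta=\frac{2\pi\lambda^3}{81},\qquad
3\zeta^{1/3}>2.99146 .
\end{equation}
In the same way $\|\nabla_{12}\Psi\|^2\ge3\zeta/(4\bar c^2)$.

Put $t_a=\bar a/a_0$, $t_c=\bar c/c_0$, $Z_a=g(a_0)/(2T_a)$ and
$Z_c=g(c_0)/(4T_c)$. By (\ref{scale}), $Z_a$ and $Z_c$ have mean $1$ with the
weights $T_j/T$. We bound $v$ from below by its tangents at $a_0$ and $c_0$, and
then use the inequality of arithmetic and geometric means:
\begin{align}
E_B-\frac{A\tau}\mu-U_0
&\ge\sum_{j=a,c}T_j\Big[\frac{\zeta}{t_j^2}+2Z_j(t_j-1)\Big]\nonumber\\
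&\ge3\zeta^{1/3}\sum_{j=a,c}T_jZ_j^{2/3}-2T .
\label{Elow1}
\end{align}

Next we show that $Z_a$ and $Z_c$ are close to each other. Since
$q\le g(c_0)/g(a_0)\le q^2$,
\begin{equation}
\Omega/q\le Z_c/Z_a\le\Omega,\qquad \Omega=2Ay^2/B .
\end{equation}
The quantity $\Omega$ is an increasing function of $Ay^2/x$, and
\begin{equation}
\frac{d}{dy}\ln\frac{Ay^2}{x}=(2y-1)\Big[\frac1{xy}-\frac1{(2-x)(2-y)}\Big]\ge0 .
\end{equation}
So $\Omega$ and $q$ both increase with $y$. Some of their values are
\begin{center}
\begin{tabular}{c|ccccc}
$y$      & $0.5$ & $0.55$  & $0.63$  & $0.69$  & $0.75$\\ \hline
$\Omega$ & $1$   & $1.011$ & $1.054$ & $1.092$ & $9/8$\\
$q$      & $1$   & $1.049$ & $1.122$ & $1.175$ & $1.225$
\end{tabular}
\end{center}
Comparing adjacent columns shows that $1/k\le Z_c/Z_a\le k$, with $k=1.05$ in
the first mass range and $k=9/8$ in the second. It follows that $Z_j\ge1/k$ and
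that the weighted variance of the $Z_j$ is at most $(k-1)^2/(4k)$. By Taylor's
theorem, the weighted mean of $Z_j^{2/3}$ is at least $1-k^{1/3}(k-1)^2/36$. As
$\zeta<1$, (\ref{Elow1}) becomes
\begin{equation}
E_B\ge\frac{A\tau}\mu+U_0+\Big[0.99146-\frac{k^{1/3}(k-1)^2}{12}\Big]T .
\label{Elow}
\end{equation}

\subsubsection{An improved trial state}

Write the Gaussian trial state as $e^{-|X|^2/2}$, where $X\in\mathbb R^6$ is
linear in the coordinates. Replace it by $e^{-|X|^\beta/2}$ with $\beta=7/4$.
In this state
\begin{equation}
\langle|X|^\nu\rangle=\frac{\Gamma((6+\nu)/\beta)}{\Gamma(6/\beta)},\qquad
\langle-\nabla_X^2\rangle=\frac{\beta^2\,\Gamma(2+4/\beta)}{4\,\Gamma(6/\beta)} .
\end{equation}
Now rescale it so that $\langle|X|\rangle$ has its Gaussian value. Both states
are isotropic in $X$. The kinetic energy $T$ is therefore multiplied by
\begin{equation}
\frac{784\,\Gamma(30/7)}{75\pi\,\Gamma(24/7)^3}<0.99507 ,
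\end{equation}
where $\Gamma(30/7)\simeq8.687936$ and $\Gamma(24/7)\simeq3.074143$.

Likewise, all the moments $\langle r_{ij}^\nu\rangle$ are multiplied by a common
factor $M_\nu$, with $M_0=M_1=1$. In terms of the trigamma function $\psi'$, for
$\nu\ge0$,
\begin{align}
\frac{d^2\ln M_\nu}{d\nu^2}
&=\sum_{j\ge0}\Big[\frac1{(6+\nu+\beta j)^2}-\frac1{(6+\nu+2j)^2}\Big]\nonumber\\
&\le\tfrac{16}{49}\,\psi'(\tfrac{24}7)-\tfrac14\psi'(3)<0.01175 .
\end{align}
Here we used that each term decreases with $\nu$, that
$\psi'(z)<\frac1z+\frac1{2z^2}+\frac1{6z^3}$, and that
$\psi'(3)=\frac{\pi^2}6-\frac54$. Hence $\ln M_{1+n}\le0.005875\,n(1+n)$, and
$M_{1+n}\le1+0.006\,n(1+n)$ for $0\le n\le1$.

By (\ref{normal}) and (\ref{scale}),
\begin{equation}
T=\int T_n\,p(dn),\quad U_0=\int\frac{2T_n}{1+n}\,p(dn),\quad
T_n=\frac{\gamma_{n+1}}{4\gamma_n}\big(2a_0^{1+n}+c_0^{1+n}\big).
\end{equation}
The new trial state thus gives $E_B\le0.99507\,T+U_0+0.012\int nT_n\,p(dn)$.
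Comparing with (\ref{Elow}), we obtain
\begin{equation}
\frac{A\tau}{\mu}\le\int(\varepsilon+0.012\,n)\,\bar T_n\,p(dn),
\label{taubound}
\end{equation}
where $\varepsilon$ is $0.00361+k^{1/3}(k-1)^2/12$ rounded up, and
\begin{equation}
\bar T_n=\frac{\gamma_1}4\,1.2131^{\,n}\Big(\frac L{2+q}\Big)^{1+n}(2+q^{1+n})
\end{equation}
bounds $T_n$ by (\ref{gammas}) and (\ref{L}). The function $\bar T_n$ is
increasing and convex in $n$. Also, $\bar T_0$ does not depend on $q$, and
$\bar T_1$ increases with $q$.

\subsection{The mean force}

In a single component, the conditional mean of $\cos\theta_1$ given $r_{12}$ is
nondecreasing in $r_{12}$. This is because $\vec r_3-\vec r_1$ is a nonnegative
multiple of $\vec r_2-\vec r_1$ plus an independent isotropic Gaussian vector.
Chebyshev's inequality for monotone functions then gives
$\langle r_{12}^n\cos\theta_1\rangle\ge\gamma_nc^nF(\cos\alpha_1)$. The same
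argument applies to the last term of (\ref{force}).

Symmetrizing in $a\leftrightarrow b$, and writing $F_i=F(\cos\alpha_i)$, we get
$\langle\Phi\rangle\ge\int\av\Phi_n\,p(dn)$ with
\begin{equation}
\Phi_n=\tfrac14(a^n+b^n)\big(1+\tfrac12F_3\big)+\tfrac18c^n(F_1+F_2).
\end{equation}
Introduce the variables
\begin{equation}
h=\frac{2ab}{a+b},\quad Q=\frac ch,\quad u=\frac{2c}{a+b},\quad
d=\frac{a-b}{a+b},\quad z=1-\cos\alpha_3\le1 .
\end{equation}
Elementary trigonometry gives
\begin{equation}
\cos\alpha_1+\cos\alpha_2=\frac{2z}u,\qquad u^2=4d^2+2z(1-d^2),\qquad
Q=\frac u{1-d^2}.
\label{trig}
\end{equation}
In particular, $z\le u^2/2$ and $u\le Q$. Since $F$ is convex and
$\frac12(a^n+b^n)\ge h^n$,
\begin{equation}
\Phi_n\ge h^n\big(\tfrac12+\tfrac14S\big),\qquad S=F(1-z)+Q^nF(z/u).
\end{equation}

We claim that
\begin{equation}
S\ge1-0.281\,Q^{3/4}.
\label{S}
\end{equation}
The proof uses the tangents (\ref{tangents}). Suppose first that $Q\le1$. Then
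$Q^n\ge u$, so $S\ge F(1-z)+0.848z$. This gives both $S\ge0.848$ and
$S\ge1-1.152z\ge1-0.576\,Q^2$. The first implies (\ref{S}) for $Q\ge\frac12$,
and the second implies it for $Q\le\frac12$.

For $Q\ge1$ we have $S\ge F(1-z)+F(z/u)$, and there are four cases.
\begin{itemize}
\item $u\le1$. Here $S\ge0.848$, which is enough.
\item $1\le u\le1.3$. Here $S\ge0.848(1-z+z/u)\ge0.848\,[1-u(u-1)/2]$. Adding
$0.281u^{3/4}$ to the last expression gives a concave function of $u$ that
exceeds $1.02$ at both ends.
\item $1.3\le u\le\sqrt2$. Here $S\ge0.848(1-z)+1.0277z/u-0.0902$, which
decreases with $z$. Thus $S\ge0.7578+0.51385u-0.424u^2$. Adding $0.281u^{3/4}$
gives a concave function that exceeds $1.0008$ at both ends.
\item $u\ge\sqrt2$. The same tangents and $z\le1$ give $S\ge1.0277/u-0.0902$. By
(\ref{trig}), $u^2\le2+2d^2$, so $Q\ge2u/(4-u^2)\ge u^3/2$. The function
$1.0277/u-0.0902+0.281(u^3/2)^{3/4}$ is convex. At $u=\sqrt2$ it exceeds
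$1.0008$ and its slope exceeds $0.06$.
\end{itemize}
This proves (\ref{S}).

H\"older's inequality now gives
\begin{equation}
\av\Phi_n\ge\tfrac34\,\av h^n-0.07025\,\bar c^{\,3/4}\big(\av h^{4n-3}\big)^{1/4}.
\end{equation}
Let $P$ be the power mean of $h$ of order $4n-3$, an order that lies between
$-3$ and $n$. Power means increase with their order, and
$\av h^{-3}\le\av a^{-3}\le\ell^{-3}$. Hence $P\ge\ell$ and $\av h^n\ge P^n$, so
that $\av\Phi_n\ge P^n[\frac34-0.07025(\bar c/P)^{3/4}]$. With (\ref{cstar}) we
arrive at
\begin{equation}
\langle\Phi\rangle\ge W\int\ell^{\,n}\,p(dn),\qquad
W=\tfrac34-0.07025\,(c_*/\ell)^{3/4}.
\label{W}
\end{equation}

\subsection{The bound on the HF splitting ratio}

Insert (\ref{taubound}) and (\ref{W}) into (\ref{lower}). We have
$\ell^n\ge1+n\ln\ell$, $V'(s)\le\int s^n\,p(dn)$ and
$\frac\pi3\delta_B\le0.0665\,\ell^{-3}$. Therefore
$\hat\delta_B\ge\int G(n)\,p(dn)$, where
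\begin{equation}
G(n)=W(1+n\ln\ell)-\frac{(\varepsilon+0.012\,n)\,\bar T_n}{As}
-0.0665\,\frac{s^{3+n}}{\ell^3}.
\end{equation}
Both subtracted terms are convex in $n$. So $G$ is concave, and
\begin{equation}
\hat\delta_B\ge\min\{G(0),G(1)\}
\end{equation}
whatever the measure $p$. Table \ref{tab_const} shows that this minimum exceeds
$4/(3\R_0)$ in both mass ranges. This contradicts (\ref{assume}) and completes
the proof of (\ref{main}).

\begin{table}[!htbp]
\centering
\begin{tabular}{lcc}\hline
 & $m\le m_3\le1.5\,m$ & $m_3\ge m$\\ \hline\hline
$\R_0$            & $2.05$   & $2.10$\\
$\ell$            & $1.0928$ & $1.1016$\\
$q^2\le$          & $1.1$    & $1.5$\\
$A\ge$            & $0.6658$ & $0.64$\\
$L$               & $3.369$  & $3.541$\\
$c_*$             & $1.184$  & $1.345$\\
$\varepsilon$     & $0.0039$ & $0.0050$\\
$\bar T_0\le$     & $1.345$  & $1.413$\\
$\bar T_1\le$     & $1.833$  & $2.043$\\
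$W\ge$            & $0.6753$ & $0.6683$\\
$s$ (chosen)      & $0.56$   & $0.63$\\ \hline
$G(0)\ge$         & $0.6522$ & $0.6383$\\
$G(1)\ge$         & $0.6520$ & $0.6389$\\
$4/(3\R_0)\le$    & $0.6505$ & $0.6350$\\ \hline
\end{tabular}
\caption{\small Constants in the proof of (\ref{main}). Each is rounded in the
direction that weakens the bound.}
\label{tab_const}
\end{table}

\subsection{Linear potential}

The Gaussian mixture also improves the known bound in the opposite direction.
For $V=r$ we have $\hat\delta_M=1$. Dropping the centrifugal term from the rule
of \cite{HSF} gives
\begin{equation}
\hat\delta_B\le\langle\hat r\cdot D_xU\rangle
=\tfrac12\big[1+x\langle\cos\theta_1\rangle+(1-x)\langle\cos\theta_3\rangle\big].
\end{equation}
For $m_3=m$, and also for $m_3=2m$, symmetry turns the right side into
$\frac12+\frac16\sum_i\langle\cos\theta_i\rangle$. The pointwise inequality
$\sum_i\cos\theta_i\le\frac32$ then gives the equal-mass bound
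$\delta_B\le\frac34\delta_M$ of \cite[Eq.~(10.5)]{Richard}.

We use instead $\langle\cos\theta_i\rangle=\av F(\cos\alpha_i)$. From (\ref{F}),
\begin{equation}
\frac{d^2F(\sin\varphi)}{d\varphi^2}
=\frac2\pi\,\frac{3\sin2\varphi-2\varphi\,(2+\cos2\varphi)}{\sin^4\varphi}\le0
\qquad(0<\varphi\le\tfrac\pi2),
\end{equation}
by Cusa's inequality $3\sin t\le t(2+\cos t)$. Thus $F(\cos\alpha)$ is concave
on $[0,\pi/2]$. The three angles $\alpha_i$ lie in this interval and add up to
$\pi$, so $\sum_iF(\cos\alpha_i)\le3F(\frac12)$. It follows that
\begin{equation}
\frac{\delta_B}{\delta_M}\le\frac16+\frac{\sqrt3}\pi,\qquad
\R\ge\frac{8\pi}{\pi+6\sqrt3}>1.857 .
\label{linear}
\end{equation}
Table \ref{tab_linear} compares this with the earlier results.

\begin{table}[!htbp]
\centering
\begin{tabular}{lcc}\hline
 & $\delta_B$ & Excess\\ \hline\hline
Numerical value \cite{Richard}     & $0.05689$ & --\\
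Earlier upper bound \cite{Richard} & $0.05968$ & $4.9\%$\\
Upper bound (\ref{linear})         & $0.05714$ & $0.4\%$\\ \hline
\end{tabular}
\caption{\small Baryon contact probability for $V=r$ and $m=m_3=1$.}
\label{tab_linear}
\end{table}

\section{Conclusions}

We have proved that no positive superposition of powers between $r$ and $r^2$
can give a meson/baryon HF splitting ratio as large as $2.10$, for any
$m_3\ge m$. For the strange quark the limit is $2.05$. The numerical rejection
of two potentials at three mass ratios in \cite{KerenZur} is thereby extended to
an exact exclusion of an infinite-dimensional family. A positive combination of
attractive power laws no steeper than $r^2$ can reproduce any one of the three
measured ratios only if it contains a term softer than linear, such as the
Coulomb term of the Cornell potential.

The strange, charm and bottom ratios exceed their bounds by $1.5\%$, $4\%$ and
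$11\%$. The first margin is small compared with the accuracy one can expect of
the model. The bottom ratio is the most telling, since it has the largest margin
and its HF splittings are small enough to justify first-order perturbation
theory.

The result assumes nonrelativistic kinematics, pairwise confinement and a
contact HF interaction. It does not cover a Y-shaped string or convex potentials
outside (\ref{family}). We do not claim that the constants are optimal: the
variational values for the linear potential are $1.86$--$1.88$ \cite{KerenZur}.
The rejection of the logarithmic and Coulomb potentials still rests on numerical
work. It also remains open whether a single potential fits all three ratios at
their present precision, since the bottom value $2.34\pm0.02$ now lies above the
Cornell prediction $2.17\pm0.08$ of \cite{KerenZur}.

\begin{thebibliography}{99}

\bibitem{CMS} CMS Collaboration, First exclusive reconstruction of the $B^{*+}$,
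$B^{*0}$, and $B_s^{*0}$ mesons and precise measurement of their masses,
arXiv:2508.05820.

\bibitem{LHCb} R. Aaij et al. (LHCb Collaboration), Phys. Rev. Lett. 122 (2019)
012001, arXiv:1809.07752.

\bibitem{Lipkin} H. J. Lipkin, Phys. Lett. B 171 (1986) 293.

\bibitem{KerenZur} B. Keren-Zur, Annals Phys. 323 (2008) 631,
arXiv:hep-ph/0703011.

\bibitem{Cornell} E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and
T.-M. Yan, Phys. Rev. D 17 (1978) 3090.

\bibitem{KKLR} M. Karliner, B. Keren-Zur, H. J. Lipkin and J. L. Rosner, The
quark model and $b$ baryons, arXiv:0804.1575.

\bibitem{Richard} J.-M. Richard, The nonrelativistic three-body problem for
baryons, Phys. Rep. 212 (1992) 1.

\bibitem{KL} M. Karliner and H. J. Lipkin, arXiv:hep-ph/0611306, Eq.~(2.7).

\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. 54 (1985) 1987.

\bibitem{Sellke} M. Sellke, Localization of random surfaces with monotone
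potentials and an FKG-Gaussian correlation inequality, arXiv:2402.18737.

\bibitem{BOV} J. Bri\"et, F. M. de Oliveira Filho and F. Vallentin, Grothendieck
inequalities for semidefinite programs with rank constraint, Theory of Computing
10 (2014) 77.

\bibitem{QuiggRosner} C. Quigg and J. L. Rosner, Phys. Rep. 56 (1979) 167.

\bibitem{HSF} J. Hiller, J. Sucher and G. Feinberg, Phys. Rev. A 18 (1978) 2399.

\bibitem{HallPost} R. L. Hall and H. R. Post, Proc. Phys. Soc. 90 (1967) 381.

\bibitem{BMRW} J.-L. Basdevant, A. Martin, J.-M. Richard and T. T. Wu, Nucl.
Phys. B 393 (1993) 111; reviewed in J.-M. Richard, A. Valcarce and J. Vijande,
arXiv:1910.08295.

\end{thebibliography}

\end{document}
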